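# On the prime factors of the coefficients of mock theta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is unknown whether the greatest prime factor of the partition number $p(n)$ tends to infinity with $n$. We settle the corresponding question for the exponentially large coefficients of modular and mock modular forms of weight $1/2$ or $3/2$. In particular, for every large $n$, the $n$-th coefficient of Ramanujan's mock theta function $f(q)$ has a prime factor greater than $(1/2-\varepsilon)\log n\,\log\log n/\log\log\log n$. The same holds for traces of singular moduli.

## 1. Introduction and results

Many congruences are known for the number $p(n)$ of partitions of $n$, but very little is known about the size of its prime factors. It has not even been ruled out that $p(n)$ is infinitely often a power of $2$. Answering a question of Erdős and Ivić [8], Schinzel proved that infinitely many primes divide some $p(n)$, and Schinzel and Wirsing [13] showed that $p(1)\cdots p(N)$ has $\gg\log N$ distinct prime factors. Later, Cilleruelo and Luca [6] proved that $p(n)$ has a prime factor greater than $\log\log n$ for almost all $n$. These arguments compare several values of $p$ and say nothing about an individual one.

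The same problem arises for every modular or mock modular form with a pole at a cusp:

*Can infinitely many of the exponentially large coefficients of such a form be composed of the same finitely many primes?*

We show that the answer is *no* in weights $1/2$ and $3/2$. The function $p(n)$, which belongs to weight $-1/2$, is not covered; the obstacle is described in Section 4.

For a nonzero integer $A$, let $P[A]$ be its greatest prime factor and $Q[A]$ the product of its distinct prime factors. For a finite set $S$ of primes, let $[A]_S$ be the largest divisor of $A$ composed of primes in $S$.

Let $k\in\{1/2,3/2\}$, and let $F$ be a weakly holomorphic modular form, or more generally a harmonic Maass form, of weight $k$ on a congruence subgroup. Write $\tau=x+iy$. We assume that, for every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $\mathrm{SL}_2(\mathbf Z)$,
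$$
(c\tau+d)^{-k}F(\gamma\tau)=\sum_{\nu}p_\gamma(\nu)e^{-2\pi i\nu\tau}+O(y),\qquad y\ge1/2,\tag{1.1}
$$
where $\nu$ runs through finitely many positive rationals and the $p_\gamma(\nu)$ are algebraic. Let the positive integer $h$ be a period of $F$. For $n\ge1$, let $u(n)$ be the coefficient of $e^{2\pi in\tau/h}$ in $F$; by (1.1), the non-holomorphic part of $F$ has no terms of positive index. For $\delta>0$, put
$$
\mathcal N_\delta=\{n\ge1:\ u(n)\in\mathbf Z,\ |u(n)|\ge e^{\delta\sqrt n}\}.
$$
Theta series show that some growth condition is needed.

**Theorem 1.1.** *Let $\delta,\varepsilon>0$. For every sufficiently large $n$ in $\mathcal N_\delta$, both $P[u(n)]$ and $\log Q[u(n)]$ exceed*
$$
\Bigl(\frac12-\varepsilon\Bigr)\log n\,\frac{\log\log n}{\log\log\log n}.\tag{1.2}
$$

Since $\log\log|u(n)|\sim\frac12\log n$, this bound has the same shape as those of Stewart [15] for linear recurrence sequences and of Bugeaud [4] for integers with three nonzero digits.

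Our second result concerns $S$-parts, digits and perfect powers.

**Theorem 1.2.** *Let $\delta,\varepsilon>0$, let $S$ be a finite set of primes, and let $b\ge2$ be an integer. There are positive numbers $c_1,c_2$ such that, for every sufficiently large $n$ in $\mathcal N_\delta$:*

*(i) $[u(n)]_S\le|u(n)|\exp(-c_1\sqrt n/\log n)$;*

*(ii) $|u(n)|$ has more than $(\frac12-\varepsilon)\log n/\log\log n$ nonzero digits in base $b$;*

*(iii) if $|u(n)|$ is the $q$-th power of an integer, then $q\le c_2(\log n)^2$.*

We single out two examples. The first is Ramanujan's function
$$
f(q)=1+\sum_{m\ge1}\frac{q^{m^2}}{(1+q)^2\cdots(1+q^m)^2}=\sum_{n\ge0}\alpha(n)q^n.
$$
Here $\alpha(n)$ is the number of partitions of $n$ of even rank minus the number of those of odd rank. The second is Zagier's trace $\mathbf t(d)$ of the singular moduli of discriminant $-d$, that is, the weighted sum of $j-744$ over the corresponding CM points [16].

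**Corollary 1.3.** *The conclusions of Theorems 1.1 and 1.2 hold for $\alpha(n)$, for all sufficiently large $n$, and for $\mathbf t(n)$, for all sufficiently large $n\equiv0,3\pmod 4$.*

To our knowledge, it had not been shown before that $P[\alpha(n)]$ or $P[\mathbf t(n)]$ tends to infinity.

The proofs rest on the fact that, in these two weights, the main term given by the circle method is an algebraic multiple of $e^{\pi\sqrt{\rho n}}$, with $\rho$ rational. This produces a very small linear form in logarithms, in which $\log(-1)$ has an irrational coefficient. The classical estimates for such forms in $m$ logarithms contain a factor of the type $m^{cm}$, and lead only to $P[u(n)]\gg\log n$. Matveev's estimate [10] is exponential in $m$, but requires rational coefficients. The recent sharp measure of Chudnovsky [5] concerns a fixed set of logarithms. We therefore prove the following inequality.

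**Theorem 1.4.** *Let $\kappa$ be a positive real algebraic number. There is an effectively computable $C\ge3$, depending only on $\kappa$, with the following property. Let $q_1,\dots,q_s$ be distinct primes, with $s\ge1$. Let $b_0,\dots,b_s$ and $r\ge1$ be integers, and put*
$$
B=\max\{3,r,|b_0|,\dots,|b_s|\},\qquad\Omega=\prod_{j=1}^s\max\{1,\log q_j\}.
$$
*Then*
$$
\bigl|b_0\log\kappa+b_1\log q_1+\dots+b_s\log q_s-\pi\sqrt r\,\bigr|>\exp\bigl(-C^s\,\Omega\,(\log B\Omega)^3\bigr).
$$

The proof follows Baker's method, with the Kummer descent that goes back to Baker and Stark [2]. The exponential dependence on $s$ comes from a device due to Matveev [10] (see also Nesterenko [11]): the frequencies of the auxiliary function are confined to a very small disc.

## 2. Auxiliary results

We denote by $\mathrm h$ the absolute logarithmic height. When the number of logarithms is bounded, we use the following consequence of the theorem of Philippon and Waldschmidt [12].

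**Theorem 2.1.** *Let $\alpha_1,\dots,\alpha_m\ne0$ and $\beta_1,\dots,\beta_m$ lie in a number field of degree at most $D$, and fix determinations $\log\alpha_j$. Let $V_1,\dots,V_m$ and $W$ satisfy*
$$
V_j\ge\max\{1,\mathrm h(\alpha_j),|\log\alpha_j|\},\qquad W\ge\max\{1,\mathrm h(\beta_j),\log V_j\}\qquad(1\le j\le m).
$$
*If $\Lambda=\beta_1\log\alpha_1+\dots+\beta_m\log\alpha_m$ is nonzero, then*
$$
\log|\Lambda|\ge-C(m,D)\,V_1\cdots V_m\,W,
$$
*where $C(m,D)$ is effectively computable.*

The next two lemmas are standard forms of Siegel's lemma and of the approximate Schwarz lemma. The *house* of an algebraic number is the largest modulus of its conjugates.

**Lemma 2.2.** *Consider $M\ge1$ linear forms in $N\ge4DM$ variables. Suppose that their coefficients are algebraic integers of house at most $A\ge1$, lying in a field of degree at most $D$. Then the forms have a common nonzero zero in $\mathbf Z^N$ whose coordinates have modulus at most $6NA$.*

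*Proof.* Put $P=\lfloor6NA\rfloor$. At a point of $\{0,\dots,P\}^N$, the real and imaginary parts of all conjugates of the values of the forms lie in $[-NPA,NPA]$. Cut this interval into at most $4NPA+1\le P^2$ pieces of length at most $1/2$. Since $P^{4DM}<(P+1)^N$, two points give the same pieces. At their difference, each form is an algebraic integer of house less than $1$, hence zero. ∎**Lemma 2.3.** *Let $Z,E\ge1$, let $\mathcal X$ be a non-empty set of integers in $[0,Z]$, let $M\ge1$ be an integer, and put $N=M\,\#\mathcal X$. Let $G$ be an entire function such that $|G^{(v)}(x)|\le v!\,\eta$ for $x\in\mathcal X$ and $0\le v<M$. Then*
$$
|G(z)|\le2E^{-N}\max_{|w|=2EZ}|G(w)|+(2Z)^N\eta,\qquad0\le z\le Z.
$$

*Proof.* List the points of $\mathcal X$, each $M$ times, as $z_1\le\dots\le z_N$. Distinct points are at distance at least $1$, so by induction the divided differences satisfy $|G[z_i,\dots,z_j]|\le2^{j-i}\eta$. The Newton interpolation polynomial therefore has modulus at most $(2Z)^N\eta$ at $z$. The remainder is
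$$
\frac1{2\pi i}\oint_{|w|=2EZ}\frac{G(w)}{w-z}\prod_{j=1}^N\frac{z-z_j}{w-z_j}\,dw.
$$
It remains to note that $|z-z_j|\le Z$, while $|w-z_j|$ and $|w-z|$ are at least $EZ$. ∎

Finally, we need a weak form of the Hardy–Ramanujan expansion [9]. Put $\mu=1/2$ if $k=1/2$, and $\mu=0$ if $k=3/2$.

**Lemma 2.4.** *Let $\delta>0$. There are $\delta'>0$ and finitely many pairs $(\kappa,\rho)$, with $\kappa>0$ algebraic and $\rho>0$ rational, such that every large $n$ in $\mathcal N_\delta$ satisfies*
$$
|u(n)|=\kappa\,n^{-\mu}e^{\pi\sqrt{\rho n}}\bigl(1+O(e^{-\delta'\sqrt n})\bigr)\tag{2.1}
$$
*for one of these pairs.*

*Proof.* Put $N=n/h$, fix a small $\eta>0$, and take $y=\eta/\sqrt N$. Then
$$
u(n)=\frac1h\int_{\mathbf R/h\mathbf Z}F(\tau)e^{-2\pi iN\tau}\,dx.
$$
Call a quantity *negligible* if it is $O_\eta(e^{c_0\eta\sqrt N})$, with $c_0$ depending only on $F$.

For $\gamma$ as in (1.1) with $c>0$, write $\tau=a/c+iw$. Then
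$$
\gamma^{-1}\tau=-\frac dc+\frac i{c^2w}.
$$
Define the major arc at $a/c$ by $\operatorname{Im}\gamma^{-1}\tau>\eta\sqrt N$. For large $n$ these arcs are disjoint, and such an arc is non-empty exactly when $c<1/\eta$.

Outside the major arcs, $\tau$ is equivalent to a point of the standard fundamental domain with imaginary part at most $\eta\sqrt N$. The function $y^{k/2}|F|$ is invariant under a subgroup of finite index, so (1.1) shows that these $\tau$ contribute a negligible amount.

On the major arc at $a/c$, we apply (1.1) at the point $\gamma^{-1}\tau$. The error term contributes a negligible amount. The term of index $\nu$ contributes an algebraic constant times
$$
e^{-2\pi iNa/c}\cdot\frac1i\int w^{-k}\exp\Bigl(2\pi Nw+\frac{2\pi\nu}{c^2w}\Bigr)\,dw,
$$
where the integral is taken upwards along a segment of the line $\operatorname{Re}w=y$.

Extend this segment vertically to $y\pm i$, and then horizontally to $-\infty\pm i$. On the added vertical parts $\operatorname{Re}(1/c^2w)\le\eta\sqrt N$, and on the horizontal parts $|w|\ge1$. The change is thus negligible. Expanding $\exp(2\pi\nu/c^2w)$ and using Hankel's formula for $1/\Gamma$, we find that $1/i$ times the extended integral equals
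$$
\sqrt{\frac2N}\,\cosh\frac{4\pi\sqrt{\nu N}}c\quad\Bigl(k=\frac12\Bigr),\qquad
c\sqrt{\frac2\nu}\,\sinh\frac{4\pi\sqrt{\nu N}}c\quad\Bigl(k=\frac32\Bigr).
$$

For $\eta$ small enough, we obtain
$$
u(n)=n^{-\mu}\sum_\rho\kappa_\rho(n)e^{\pi\sqrt{\rho n}}+O(e^{\delta\sqrt n/2}).
$$
Here $\rho$ runs through finitely many rationals with $\pi\sqrt\rho>\delta/2$, and each $\kappa_\rho$ is a periodic function with algebraic values. If $n\in\mathcal N_\delta$ is large, some $\kappa_\rho(n)$ is nonzero. The largest such $\rho$, together with $\kappa=|\kappa_\rho(n)|$, gives (2.1). ∎

## 3. Proofs

*Proof of Theorem 1.4.*

**Preparation.** We may add a fixed finite set of primes to the $q_j$, multiply the linear form by a fixed positive integer, and multiply $B$ and $\Omega$ by constants. These operations affect only $C$.

If some positive integral power of $\kappa$ is rational, they allow us to remove the term in $\log\kappa$. We then put $K_1=\mathbf Q$ and $\ell=3$.

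Otherwise, they allow us to assume that $\kappa$ is an algebraic integer. Let $K_1$ be the Galois closure of $\mathbf Q(\kappa)$. For some automorphism $\sigma$ of $K_1$, the number $\kappa/\sigma\kappa$ is not a root of unity. By Northcott's theorem, we can fix a prime $\ell>[K_1:\mathbf Q]+1$ such that $\kappa/\sigma\kappa$ is not an $\ell$-th power in $K_1$.

In both cases, put $\zeta=e^{2\pi i/\ell}$ and $K=K_1(\zeta,\sqrt{-r})$. The degree of $K$ is prime to $\ell$ and at most $D=2(\ell-1)[K_1:\mathbf Q]$. Let $a_1,\dots,a_m$ be the primes $q_j$, together with $\kappa$ in the second case.

We claim that $\zeta,a_1,\dots,a_m$ are independent modulo $\ell$-th powers in $K^*$. Suppose that $\zeta^{e_0}\kappa^{e'}\prod q_j^{e_j}$ is an $\ell$-th power, where $e'=0$ in the first case. Since $\zeta\notin K_1$, the norm of $\zeta$ from $K$ to $K_1$ is $1$. Taking norms therefore shows that $\kappa^{e'}\prod q_j^{e_j}$ is an $\ell$-th power in $K_1$. In the second case, dividing by its image under $\sigma$ gives $\ell\mid e'$. The norm to $\mathbf Q$ then gives $\ell\mid e_j$ for $j\ge1$. Finally $\ell\mid e_0$, because $K$ contains no root of unity of order $\ell^2$. This proves the claim.

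Put $\omega_0=2\pi i/\ell$ and $\omega_j=\log a_j$ for $j\ge1$. By Kummer theory,
$$
[K(e^{\omega_0/\ell},\dots,e^{\omega_m/\ell}):K]=\ell^{m+1}.\tag{3.1}
$$
After renumbering, the linear form is
$$
\Lambda=b_1\omega_1+\dots+b_m\omega_m-\pi\sqrt r.
$$
For $j\ge1$, let $h_j$ be the maximum of $1$ and of the numbers $\bigl|\log|a_j'|\bigr|$, where $a_j'$ runs through the conjugates of $a_j$. We may take $\Omega=h_1\cdots h_m$. We also put $h_0=1$.

Set $\theta=-i\ell\sqrt r$, so that $\theta\omega_0=2\pi\sqrt r$. For $\lambda=(\lambda_0,\dots,\lambda_m)\in\mathbf Z^{m+1}$, define
$$
\gamma_j(\lambda)=\theta\lambda_j+2b_j\lambda_0\quad(1\le j\le m),
$$
$$
\varphi(\lambda)=\sum_{j=0}^m\lambda_j\omega_j,\qquad
\psi(\lambda)=\frac1\theta\sum_{j=1}^m\gamma_j(\lambda)\omega_j.
$$
Then
$$
\psi(\lambda)-\varphi(\lambda)=2\lambda_0\Lambda/\theta.\tag{3.2}
$$
For $t\in\mathbf Z_{\ge0}^m$, write $|t|=t_1+\dots+t_m$ and $\gamma(\lambda)^t=\prod_j\gamma_j(\lambda)^{t_j}$.

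**Parameters.** Put $g=20\ell D$ and $W=m+\log(B\Omega)$. Choose a positive multiple $X$ of $\ell$ and a power $H$ of $\ell$ such that
$$
X\ge6g\log(2\ell BH),\qquad H\ge60Dm(150g)^m\,\Omega X.\tag{3.3}
$$
To do so, take $X=\ell\lceil c_3W\rceil$ with $c_3=c_3(\kappa)$ large, and take for $H$ the least power of $\ell$ satisfying the second inequality. Put
$$
V=mHX,\qquad U=2g\,\ell^{m+1}V\log(2\ell^{m+2}HX).
$$
Then $U\le c_4^m\,\Omega(\log B\Omega)^3$, with $c_4=c_4(\kappa)$. It therefore suffices to derive a contradiction from
$$
|\Lambda|\le e^{-U}.\tag{3.4}
$$

For $J\ge0$, put
$$
H_J=H\ell^{-J},\qquad X_J=X\ell^J,\qquad M_J=gH_J,\qquad T_J=6mM_J.
$$
Let $\mathcal X(Y)$ be the set of integers in $[1,Y]$ prime to $\ell$. If all $|\lambda_j|\le H$ and $|t|<T_0$, then by (3.3) the algebraic integer $\gamma(\lambda)^t$ has house at most $(2\ell BH)^{T_0}\le e^V$.

**The auxiliary function.** Consider the integer points with
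$$
0\le\lambda_0\le He^{-m}/5,\qquad0\le\lambda_j\le H/h_j\quad(1\le j\le m).
$$
There are at least $H^{m+1}/(5e^m\Omega)$ of them. On this set, $\operatorname{Im}\varphi$ varies by at most $He^{-m}/2$, and $\operatorname{Re}\varphi$ varies by at most $mH$. Cover the range of $\operatorname{Re}\varphi$ by at most $3me^m$ intervals of length $He^{-m}/2$. We obtain a subset $\mathcal L$ such that $\varphi(\mathcal L)$ has diameter at most $He^{-m}$ and, by (3.3),
$$
\#\mathcal L\ge\frac{H^{m+1}}{15me^{2m}\Omega}\ge4DX(20gH)^m.
$$

The number of $t$ with $|t|<T_0$ is at most $(e(T_0+m)/m)^m\le(20gH)^m$. Hence Lemma 2.2, with $A=e^{2V}$, gives integers $p(\lambda)$, not all zero and supported on $\mathcal L$, such that
$$
\sum_\lambda p(\lambda)\gamma(\lambda)^te^{\varphi(\lambda)x}=0\qquad(x\in\mathcal X(X),\ |t|<T_0).\tag{3.5}
$$
Moreover,
$$
\sum_\lambda|p(\lambda)|\le6(H+1)^{2m+2}e^{2V}\le e^{3V}.
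$$

The system (3.5) is preserved when $p$ is translated, since polynomials of degree less than $T_0$ form a space invariant under translation. We may thus assume that $p(0)\ne0$. For $J\ge0$, define
$$
G_{J,t}(z)=\sum_\lambda p(\ell^J\lambda)\,\gamma(\lambda)^te^{\varphi(\lambda)z}.
$$
Every $\lambda$ with $p(\ell^J\lambda)\ne0$ satisfies
$$
|\lambda_j|\le H_J/h_j\quad(0\le j\le m),\qquad|\varphi(\lambda)|\le H_Je^{-m}.\tag{3.6}
$$
For $|t|<T_J$, the houses of the coefficients $p(\ell^J\lambda)\gamma(\lambda)^t$ have sum at most $e^{4V}$.

We prove by induction, for $\ell^J\le\ell H$, that
$$
G_{J,t}(x)=0\qquad(x\in\mathcal X(X_J),\ |t|<T_J).\tag{3.7}
$$
This will give the contradiction. Indeed, if $\ell^J=\ell H$, then (3.6) leaves only $\lambda=0$, so that $G_{J,0}(1)=p(0)\ne0$.

The case $J=0$ is (3.5). From now on, assume (3.7) for some $J$ with $\ell^J\le H$, and write $G_t=G_{J,t}$. Note that $M_J$ is a positive integer.

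**A lower bound.** Let $x>0$ belong to $\ell^{-1}\mathbf Z$, and let $|t|<T_J$. The number
$$
G_t(x)\prod_{j=1}^ma_j^{x\lfloor H_J/h_j\rfloor}
$$
is an algebraic integer of house at most $\exp(4V+2mH_Jx)$. Its degree is at most $\Delta$, where $\Delta=D$ if $x\in\mathbf Z$ and $\Delta=D\ell^{m+1}$ otherwise. The product over $j$ is at most $\exp(mH_Jx)$. Taking the norm, we see that either $G_t(x)=0$ or
$$
\log|G_t(x)|\ge-\Delta(4V+2mH_Jx).\tag{3.8}
$$

**An upper bound.** Let $0\le i\le m+1$, and put
$$
Y=\ell^iX_J,\qquad R=mH_JY=\ell^iV.
$$
Suppose that
$$
G_t(x)=0\qquad(x\in\mathcal X(Y),\ |t|<T_J-iM_J).\tag{3.9}
$$
We claim that
$$
|G_t(z)|<e^{-4\ell DR}\qquad(0\le z\le\ell Y,\ |t|<T_J-(i+1)M_J).\tag{3.10}
$$

Fix $t$ as in (3.10). Let $x\in\mathcal X(Y)$ and $0\le v<M_J$. Since $\psi^v$ is a polynomial of degree $v$ in the $\gamma_j$, it follows from (3.9) that
$$
G_t^{(v)}(x)=\sum_\lambda p(\ell^J\lambda)\gamma(\lambda)^t\bigl(\varphi(\lambda)^v-\psi(\lambda)^v\bigr)e^{\varphi(\lambda)x}.
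$$
By (3.2) and (3.6),
$$
|\varphi^v-\psi^v|\le v(2H)^{v-1}H|\Lambda|\le v!\,e^V|\Lambda|.
$$
Consequently $|G_t^{(v)}(x)|\le v!\,e^{6R}|\Lambda|$.

Apply Lemma 2.3 with $Z=\ell Y$, $E=e^m$ and $M=M_J$. Here
$$
gH_JY/2\le N\le gH_JY.
$$
On the circle $|w|=2EZ$, the last inequality of (3.6) gives
$$
|G_t(w)|\le\exp(4V+2\ell H_JY)\le e^{4\ell DR}.
$$
Thus
$$
|G_t(z)|\le2e^{4\ell DR-gR/2}+\exp\bigl(gR\log(2\ell Y)+6R\bigr)|\Lambda|.
$$
Since $R\le\ell^{m+1}V$ and $Y\le\ell^{m+1}HX$, we have $U\ge2gR\log(2\ell Y)$. By (3.4) and the choice $g=20\ell D$, the right-hand side is at most $3e^{-6\ell DR}$. This proves (3.10).

**Extrapolation and descent.** For a positive integer $x\le\ell Y$, the right-hand side of (3.8) is at least
$$
-D(4+2\ell)R\ge-4\ell DR.
$$
Hence (3.10) yields (3.9) with $i+1$ in place of $i$. Starting from (3.7), we reach (3.9), and therefore (3.10), with $i=m+1$.

Now $R=\ell^{m+1}V$. For $x\in\ell^{-1}\mathbf Z$ with $0<x\le X_J$, the right-hand side of (3.8) is at least $-6DR\ge-4\ell DR$. Also,
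$$
T_J-(m+2)M_J\ge T_J/2\ge T_{J+1}.
$$
It follows that
$$
G_t(x/\ell)=0\qquad(x\in\mathcal X(X_{J+1}),\ |t|<T_{J+1}).
$$

Split the sum defining $G_t(x/\ell)$ according to the class of $\lambda$ modulo $\ell$. Since $\ell\nmid x$, distinct classes give $K$-multiples of distinct elements of the monomial basis of the extension (3.1). Each partial sum therefore vanishes. The sum over the zero class is $\ell^{|t|}G_{J+1,t}(x)$. This proves (3.7) for $J+1$, and the theorem follows. ∎

*Proof of Theorem 1.1.*

By Lemma 2.4, we may fix $(\kappa,\rho)$ and consider only those $n$ which satisfy (2.1). For these,
$$
\Lambda_n:=\log|u(n)|+\mu\log n-\log\kappa-\pi\sqrt{\rho n}=O(e^{-\delta'\sqrt n}).\tag{3.11}
$$
Let $q_1,\dots,q_s$ be the prime divisors of $n\,u(n)$, and put $L=\log(q_1\cdots q_s)$.

If $v$ is the denominator of $\rho$, then $2v\Lambda_n$ has the form required in Theorem 1.4, with $r=4v^2\rho n$ and $B\ll n$. Writing $\Theta=C^s\Omega$, we get
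$$
\sqrt n\ll\Theta\,(\log n\Theta)^3,
$$
and hence
$$
\log\Theta\ge\bigl(\tfrac12-o(1)\bigr)\log n.\tag{3.12}
$$
In particular, $L$ tends to infinity with $n$.

We conclude as in [15] and [4]. By the inequality between the arithmetic and geometric means, $\Theta\le2(CL/s)^s$. This bound increases with $s$ for $s\le L$, and the Prime Number Theorem gives $s\le(1+o(1))L/\log L$. Therefore
$$
\log\Theta\le(1+o(1))\,\frac{L\log\log L}{\log L}.
$$
Comparison with (3.12) yields
$$
L\ge\bigl(\tfrac12-o(1)\bigr)\log n\,\frac{\log\log n}{\log\log\log n}.
$$
Since $\log Q[u(n)]\ge L-\log n$, the assertion on $Q[u(n)]$ follows. The assertion on $P[u(n)]$ then follows from
$$
\log Q[u(n)]\le\sum_{p\le P[u(n)]}\log p=(1+o(1))\,P[u(n)],
$$
where the sum is over primes. ∎

*Proof of Theorem 1.2.*

We keep (3.11), and write $-\pi\sqrt{\rho n}=i\sqrt{\rho n}\,\log(-1)$, with $\log(-1)=i\pi$.

Every linear form below is the difference between the real logarithm of a positive algebraic number and $\pi\sqrt{\rho n}$. By the Gelfond–Schneider theorem, it is nonzero. In each application of Theorem 2.1, the degree and the number of logarithms are bounded, and $W\ll\log n$.

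(i) Write $|u(n)|=M\prod_{p\in S}p^{r_p}$, where $M$ has no prime factor in $S$. As in [4], we treat the cofactor as a single number:
$$
\Lambda_n=\sum_{p\in S}r_p\log p+\log(Mn^\mu/\kappa)-\pi\sqrt{\rho n}.
$$
Theorem 2.1 gives $\sqrt n\ll(\log M+\log n)\log n$. Thus $\log M\gg\sqrt n/\log n$.

(ii) We use Stewart's gap argument [14]. Write
$$
|u(n)|=b^m\bigl(d_1b^{-g_1}+\dots+d_lb^{-g_l}\bigr),\qquad0=g_1<\dots<g_l\le m,
$$
where $d_1,\dots,d_l$ are the nonzero digits. Put $g_{l+1}=m$, and note that $m\asymp\sqrt n$.

For $1\le j\le l$, the rational number
$$
A_j=d_1b^{-g_1}+\dots+d_jb^{-g_j}
$$
has height $O(g_j+1)$, and $|u(n)|=b^mA_j(1+O(b^{-g_{j+1}}))$. By (3.11), there is $c_5>0$ such that
$$
\bigl|m\log b+\log(A_jn^\mu/\kappa)-\pi\sqrt{\rho n}\,\bigr|\ll e^{-c_5g_{j+1}}.
$$
Theorem 2.1 now gives $g_{j+1}\ll(g_j+\log n)\log n$. By induction, $m\le(c_6\log n)^{l+1}$ for some constant $c_6$. Taking logarithms proves (ii).

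(iii) If $|u(n)|=z^q$ with $z\ge2$, then
$$
\Lambda_n=q\log z+\log(n^\mu/\kappa)-\pi\sqrt{\rho n}.
$$
Theorem 2.1 gives $\sqrt n\ll(\log z)(\log n)^2$. Since $q\log z\ll\sqrt n$, we obtain (iii). ∎

*Proof of Corollary 1.3.*

The last two proofs use only the fact that $u(n)$ is an integer satisfying (2.1). It is thus enough to check (2.1) in the two examples.

Put $N=24n-1$. The Dragonette–Andrews formula [7, 1], made exact by Bringmann and Ono [3], gives
$$
\alpha(n)=(-1)^{n-1}\sqrt{6/N}\;e^{\pi\sqrt N/12}+O\bigl(Ne^{\pi\sqrt N/24}\bigr).
$$
This is (2.1) for the index $N$, with $\kappa=\sqrt6$, $\mu=1/2$ and $\rho=1/144$. Replacing $N$ by $n$ in the conclusions changes only the constants $c_1,c_2$ and the threshold for $n$.

The trace $\mathbf t(n)$ is an integer [16]. There are $O(n)$ reduced forms of discriminant $-n$. The principal form gives a CM point with imaginary part $\sqrt n/2$, and all the others give points with imaginary part at most $\sqrt n/4$. Since $j(\tau)=e^{-2\pi i\tau}+O(1)$ on the fundamental domain,
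$$
\mathbf t(n)=(-1)^ne^{\pi\sqrt n}+O\bigl(ne^{\pi\sqrt n/2}\bigr).
$$
This is (2.1) with $\kappa=\rho=1$ and $\mu=0$. ∎

## 4. Additional remarks

Theorems 1.4 and 2.1 are effective, and so are the two expansions used for Corollary 1.3. For a given finite set of primes, one can therefore in principle list all $n$ for which $\alpha(n)$ or $\mathbf t(n)$ is composed of these primes.

The results are stable under large perturbations. Adding an integer of modulus at most $|u(n)|^{1-\eta}$, for a fixed $\eta>0$, preserves (2.1) with a smaller $\delta'$. The proofs of Section 3 thus give the following statement.

**Theorem 4.1.** *Let $\delta,\varepsilon,\eta>0$. For every sufficiently large $n$ in $\mathcal N_\delta$, each integer $A$ with $|A-u(n)|\le|u(n)|^{1-\eta}$ has a prime factor greater than (1.2).*

For the partition function, the Hardy–Ramanujan formula [9] gives
$$
p(n)=\frac{2\sqrt3}{24n-1}\Bigl(1-\frac1{\xi_n}\Bigr)e^{\xi_n}\bigl(1+O(e^{-\xi_n/3})\bigr),\qquad\xi_n=\frac\pi6\sqrt{24n-1}.
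$$
The factor $1-1/\xi_n$ is transcendental, so $\log p(n)$ does not lead to a linear form in logarithms of algebraic numbers. Discarding this factor leaves an error of order $n^{-1/2}$, which is far too large for our argument. The following problem remains open.

**Problem 4.2.** *Prove that $P[p(n)]$ tends to infinity with $n$.*

Theorem 1.2 (iii) says nothing about small exponents. This suggests a second question.

**Problem 4.3.** *Prove that $|\alpha(n)|$ is a perfect power for only finitely many $n$.*
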